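\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\qed}{\rule{1.5mm}{1.5mm}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\textbf{A short proof of Nash approximation\\[1mm] for solutions of algebraic equations}}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}
{\small\textbf{Abstract.} A holomorphic solution of a system of polynomial equations is locally a uniform limit of
Nash solutions. We give a short proof of this fact, using only the Weierstrass theorems, the implicit function
theorem in one unknown, and transitivity of algebraic dependence.}

\section{Introduction}

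Consider a holomorphic map $F:U\rightarrow\C^m$ on an open set $U\subset\C^n$ and a polynomial map $Q$ with
$Q\circ F=0.$ Near each point of $U,$ the map $F$ is a uniform limit of Nash maps $F^{\nu}$ with
$Q\circ F^{\nu}=0.$ This is the main theorem of Bilski and Scheiblechner \cite[Theorem 3.1]{BS}, restated below as
Theorem \ref{main}. Our purpose is to prove it more simply.

The result goes back to the approximation theorems of Artin \cite{Ar1}, \cite{Ar2}; for surveys see \cite{Ha},
\cite{Ro}. Global versions were obtained by van den Dries \cite{vD} for $n=1$ and by Lempert \cite{Lem}, through
N\'eron desingularization, for all $n.$ Geometric proofs are given in \cite{Bi} and \cite{BP}. The most economical
earlier route known to us is P\l oski's parametrization theorem \cite{Pl1}, \cite{Pl2}, whose proof carries over to
algebraic power series (see \cite{PR}). Both \cite{Pl2} and \cite{BS} argue by induction on $n$ with Weierstrass
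division, and both need three further constructions.
\begin{itemize}
\item[(a)] \emph{A reduction of the system.} In \cite[Section 2]{Pl2} this is a Jacobian lemma for prime ideals.
In \cite{BS} it is a generic projection onto a hypersurface, a descent through discriminant loci, and a lemma on
analytic covers which recovers the lost coordinates.
\item[(b)] \emph{A theorem which turns approximate solutions into exact ones.} This is the Bourbaki--Tougeron
theorem for systems in \cite[Section 3]{Pl2}, and a Newton lemma with uniform estimates, taken from \cite{vD}, in
\cite{BS}.
\item[(c)] \emph{An auxiliary system of equations} for functions of $n-1$ variables. It is obtained by a second
division, with indeterminate coefficients, and its solutions are shown to produce approximate solutions.
\end{itemize}

We keep the induction and replace (a)--(c) by a three-line lemma and one polynomial identity. Choose a
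transcendence basis $u$ among the components of $F.$ Every other component $y_j$ satisfies its own equation
$P_j(u,y_j)=0,$ and we work with these equations only. They need not imply $Q=0.$ However, a holomorphic family of
their solutions which passes through $F$ has the same transcendence degree as $F,$ and therefore satisfies all the
relations of $F$ (Lemma \ref{inj}). To construct such a family we expand $P_j$ at the exact solution and obtain an
identity
$$P_j(a+W^2S,\,b_j+W_jT)=W_j^2H_j(S,T)$$
between polynomials in $x_n,S,T$ whose coefficients depend on $n-1$ variables. The germ $y_j$ corresponds to a root
of $H_j$ which is simple at the origin. The induction hypothesis is stated as the existence of a ring homomorphism,
so it turns this identity into one with Nash coefficients. The ordinary implicit function theorem then gives the
family. No approximate solution is ever formed, and limits appear only in the last paragraph of the proof.

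The contribution of this paper is the shorter argument, and several ideas in it are borrowed. Induction by division
by the square of a Jacobian is due to Artin. Proposition \ref{lift} is a form of P\l oski's theorem (see also
\cite[Theorem 2.1]{BPR}, where a nested version is deduced from N\'eron desingularization). Division of some
unknowns by $W^2$ and of the others by $W$ occurs in \cite[Proposition 4.1]{Pl2}, and the first-order expansion
behind our identity is the one that underlies the theorems in (b). Moving a transcendence basis freely and letting
the algebraic elements follow is an old device over valued fields \cite{La}; for specializations of analytic
functions of one variable see \cite{vD}. Lemma \ref{inj} is a standard piece of algebra. We do not treat analytic
equations, as \cite{Pl2} does, or the algorithmic questions studied in \cite{BS}.

Section \ref{preli} fixes notation and states the classical facts that we use. Section \ref{approx} contains the
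proof, followed by two remarks and an example.

\section{Preliminaries}\label{preli}
\subsection{Nash germs}

A holomorphic function $f$ is a \emph{Nash function} if near each point of its domain it satisfies an equation
$E(x,f(x))=0$ with a nonzero polynomial $E.$ A \emph{Nash map} is a map whose components are Nash functions.

We write $\cO_k$ for the integral domain of holomorphic germs at $0\in\C^k$ and $\cN_k$ for the set of Nash germs,
with $\cO_0=\cN_0=\C.$ Thus $\cN_k$ consists of the elements of $\cO_k$ which are algebraic over the field of
rational functions on $\C^k.$ In particular $\cN_k$ is a $\C$-algebra, and every element of $\cO_k$ which is
algebraic over the fraction field of $\cN_k$ lies in $\cN_k.$

\begin{lemma}\label{inj}
Let $h:(\C^n,0)\rightarrow(\C^k,0)$ be a holomorphic germ and let $A^*\subset\cO_k$ be a $\C$-subalgebra which is
algebraic over $\C(u^*),$ where $u^*=(u_1^*,\ldots,u_r^*)\in\cO_k^r.$ If $u_1^*\circ h,\ldots,u_r^*\circ h$ are
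algebraically independent over $\C,$ then $g\mapsto g\circ h$ is injective on $A^*.$
\end{lemma}
\textit{Proof.} Let $0\neq g\in A^*.$ Clearing denominators in an equation for $g$ and cancelling a power of $g,$
we get $c_0(u^*)+c_1(u^*)g+\cdots+c_d(u^*)g^d=0,$ where the $c_i$ are polynomials and $c_0\neq0.$ If $g\circ h=0,$
then $c_0(u^*\circ h)=0,$ contrary to the hypothesis. \qed

\subsection{The Weierstrass theorems and implicit functions}

Let $n\geq1,$ $x=(x',x_n)$ and $R=\cO_{n-1}[x_n]\subset\cO_n.$ A \emph{Weierstrass polynomial} is a monic element
of $R$ whose other coefficients vanish at $0$; the constant $1$ is allowed. Products of Weierstrass polynomials are
Weierstrass polynomials. We use three textbook theorems \cite[Chapters I, II]{GR}.
\begin{itemize}
\item \emph{Preparation.} If $\delta\in\cO_n$ and $\delta(0,x_n)\not\equiv0,$ then $\delta$ is a unit times a
Weierstrass polynomial.
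\item \emph{Division.} If $W$ is a Weierstrass polynomial, then every $f\in\cO_n$ can be written uniquely as
$f=a+Wp$ with $p\in\cO_n,$ $a\in R$ and $\deg a<\deg W.$
\item \emph{Implicit functions.} If $H\in\cO_k[T],$ $H(0,0)=0$ and $\partial_TH(0,0)\neq0,$ then there is
$\tau\in\cO_k$ with $\tau(0)=0$ such that, near the origin of $\C^k\times\C,$ we have $H(w,T)=0$ if and only if
$T=\tau(w).$
\end{itemize}
Division by a Weierstrass polynomial $W$ has the following two consequences.
\begin{itemize}
\item[(D1)] Every $f\in\cO_n$ can be written as $a+Wp$ with $a\in R,$ $p\in\cO_n$ and $p(0)=0.$
\item[(D2)] If $f\in R$ is divisible by $W$ in $\cO_n,$ then $f/W\in R.$
\end{itemize}
For (D1), divide and add $p(0)W$ to the remainder. For (D2), perform Euclidean division by $W$ in $R$ and use
uniqueness.

\section{Approximation}\label{approx}
\subsection{The main theorem}

\begin{theorem}\label{main}
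Let $U\subset\C^n$ be open, let $F:U\rightarrow\C^m$ be holomorphic, and let $Q:\C^m\rightarrow\C^q$ be a
polynomial map with $Q\circ F=0.$ Then each $x_0\in U$ has an open neighborhood $U_0\subset U$ on which $F$ is the
uniform limit of a sequence of Nash maps $F^{\nu}:U_0\rightarrow\C^m$ with $Q\circ F^{\nu}=0.$
\end{theorem}

We shall deduce the theorem from a statement about germs.

\begin{proposition}\label{lift}
For every finitely generated $\C$-subalgebra $A\subset\cO_n$ there are an integer $k\geq0,$ a holomorphic germ
$h:(\C^n,0)\rightarrow(\C^k,0)$ and a $\C$-algebra homomorphism $\sigma:A\rightarrow\cN_k$ such that
$$\sigma(f)\circ h=f\quad\mbox{for all }f\in A.$$
\end{proposition}
\textit{Proof.} We use induction on $n.$ For $n=0$ take $k=0.$ For $n\geq1$ the argument has two parts: we first
derive the identity announced in the introduction, and then apply the induction hypothesis to its
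coefficients.\vspace*{2mm}

\noindent\textit{Part 1.} Write $A=\C[u_1,\ldots,u_r,y_1,\ldots,y_s],$ where $u=(u_1,\ldots,u_r)$ is a maximal
algebraically independent subset of a finite set of generators. For each $j$ choose a nonzero polynomial
$P_j\in\C[X_1,\ldots,X_r,Y],$ of least degree in $Y,$ such that $P_j(u,y_j)=0.$ This degree is positive, so by
minimality
$$\delta_j:=\partial_YP_j(u,y_j)\neq0.$$
The proposition is invariant under linear changes of coordinates in $\C^n.$ We may therefore assume that
$\delta_1\cdots\delta_s$ does not vanish identically on the $x_n$-axis. Then $\delta_j=e_jW_j,$ where $e_j$ is a
unit and $W_j$ is a Weierstrass polynomial. Put $W=W_1\cdots W_s.$ By (D1),
$$u=a+W^2p,\qquad y_j=b_j+W_jv_j,$$
where $a\in R^r,$ $b_j\in R,$ and $p\in\cO_n^r,$ $v_j\in\cO_n$ vanish at $0.$

Let $S=(S_1,\ldots,S_r)$ and $T$ be new variables. In $\cO_n[S,T]$ Taylor's formula gives, modulo $W_j^2,$
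\begin{align*}
P_j(a+W^2S,\,b_j+W_jT)&=P_j\bigl(u+W^2(S-p),\,y_j+W_j(T-v_j)\bigr)\\
&\equiv P_j(u,y_j)+\delta_jW_j(T-v_j)\equiv0.
\end{align*}
The left-hand side belongs to $R[S,T].$ Applying (D2) to each of its coefficients, we obtain $H_j\in R[S,T]$ with
\begin{equation}\label{key}
P_j(a+W^2S,\,b_j+W_jT)=W_j^2H_j(S,T).
\end{equation}
Substitute $(S,T)=(p,v_j)$ in (\ref{key}) and in its derivative with respect to $T,$ and cancel $W_j^2.$ This gives
\begin{equation}\label{simple}
H_j(p,v_j)=0,\qquad\partial_TH_j(p,v_j)=e_j.
\end{equation}

\noindent\textit{Part 2.} Regard the components of $a$ and all the $b_j,W_j,H_j$ as polynomials in $x_n,S,T,$ and
let $B\subset\cO_{n-1}$ be the $\C$-algebra generated by their finitely many coefficients. The induction hypothesis
gives $h':(\C^{n-1},0)\rightarrow(\C^l,0)$ and $\sigma':B\rightarrow\cN_l$ with $\sigma'(f)\circ h'=f$ for
$f\in B.$ Put $k=l+1+r,$ use $w=(z,x_n,S)$ as coordinates on $\C^k=\C^l\times\C\times\C^r,$ and define
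$$h(x)=(h'(x'),\,x_n,\,p(x)).$$
Applying $\sigma'$ to coefficients is a $\C$-algebra homomorphism $B[x_n,S,T]\rightarrow\cN_k[T],$ which we denote
by $G\mapsto\tilde{G}.$ By construction,
\begin{equation}\label{back}
\tilde{G}(h,T)=G(p,T)\quad\mbox{in }\cO_n[T].
\end{equation}

By (\ref{simple}) and (\ref{back}) we have $\tilde{H}_j(h,v_j)=0$ and $\partial_T\tilde{H}_j(h,v_j)=e_j.$ Evaluation
at $x=0$ shows that the implicit function theorem applies to $\tilde{H}_j.$ It gives $\tau_j\in\cO_k$ with
$\tilde{H}_j(w,\tau_j(w))=0,$ and its uniqueness assertion gives $\tau_j\circ h=v_j.$ Set
$$u^*=\tilde{a}+\tilde{W}^2S\in\cN_k^r,\qquad y_j^*=\tilde{b}_j+\tilde{W}_j\tau_j\in\cO_k.$$
Then $u^*\circ h=u$ and $y_j^*\circ h=y_j.$ Applying $G\mapsto\tilde{G}$ to (\ref{key}) and putting $T=\tau_j,$ we
get
$$P_j(u^*,y_j^*)=0.$$
The polynomial $P_j(u^*,Y)$ is nonzero, because composition with $h$ turns it into $P_j(u,Y)\neq0.$ Hence the
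algebra $A^*=\C[u^*,y_1^*,\ldots,y_s^*]$ is algebraic over $\C(u^*),$ and so $A^*\subset\cN_k.$ The homomorphism
$g\mapsto g\circ h$ maps $A^*$ onto $A,$ and it is injective by Lemma \ref{inj}. Its inverse is the required
$\sigma.$ \qed\vspace*{3mm}

\noindent\textit{Proof of Theorem \ref{main}.} We may assume $x_0=0.$ Apply Proposition \ref{lift} to the algebra
generated by the germs $f_1,\ldots,f_m$ of the components of $F,$ and let $\Phi$ have components
$\Phi_i=\sigma(f_i).$ Then $F=\Phi\circ h$ as germs, and $Q\circ\Phi=0$ because $\sigma$ is a $\C$-algebra
homomorphism. Choose nonzero polynomials $E_i(w,Z)$ with $E_i(w,\Phi_i(w))=0,$ and let $c(w)$ be the product of
their leading coefficients with respect to $Z.$

Fix a closed ball $K$ centered at $0\in\C^k,$ in a neighborhood of which $\Phi$ is holomorphic and satisfies all
these equations. Fix an open polydisc $U_0\subset U$ centered at $0,$ so small that the Taylor series of $h$
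converges uniformly on $U_0,$ $h(U_0)\subset\frac12K,$ and $F=\Phi\circ h$ on $U_0.$ Since $c\neq0,$ there are
points $\varepsilon_{\nu}\rightarrow0$ of $\C^k$ with $c(\varepsilon_{\nu})\neq0.$ Let $h^{\nu}$ be the sum of
$\varepsilon_{\nu}$ and the Taylor polynomial of $h$ of order $\nu.$ After finitely many terms are dropped, we have
$h^{\nu}(U_0)\subset K.$ The maps
$$F^{\nu}=\Phi\circ h^{\nu}:U_0\rightarrow\C^m$$
satisfy $Q\circ F^{\nu}=0.$ They converge uniformly to $F,$ because $\Phi$ is uniformly continuous on $K.$ Finally,
the $i$-th component of $F^{\nu}$ is a root of the polynomial $E_i(h^{\nu}(x),Z),$ which is nonzero because
$c(h^{\nu}(0))\neq0.$ Thus $F^{\nu}$ is a Nash map. \qed

\subsection{Remarks}

\begin{remark}\em
The degree of $E_i(h^{\nu}(x),Z)$ in $Z$ does not depend on $\nu.$ These polynomials can also be made monic, as the
output polynomials in \cite[Section 3.2]{BS} are. In Part 1, use Noether normalization to choose algebraically
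independent $u_1,\ldots,u_r\in A$ such that $A$ is integral over $\C[u],$ and take $P_j$ of least degree among the
equations of $y_j$ which are monic in $Y.$ Again $\delta_j\neq0,$ and the proof goes through unchanged. By
induction $\sigma'(B)$ is integral over $\C[z].$ Hence $u^*,$ and then $A^*,$ is integral over $\C[w].$ We may
therefore take the $E_i$ monic and $\varepsilon_{\nu}=0.$ With this choice $F^{\nu}$ and $F$ also have the same
Taylor polynomial of order $\nu$ at $x_0.$
\end{remark}

\begin{remark}\em
To choose $u$ and the $P_j$ one must know which polynomials in the components of $F$ vanish identically. This
cannot be decided in the model of computation of \cite{BS}. The argument above thus proves Theorem \ref{main} in
full, but it is not a substitute for the algorithms of that paper.
\end{remark}

\subsection{Example}

Let $n=2,$ $\xi=x_2-\sin x_1,$ $t=\xi e^{\xi}$ and $F=(u,y_1,y_2)=(t^3,t^4,t^5).$ We can take $P_1=Y^3-X^4$ and
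$P_2=Y^3-X^5.$ Then $W_1=\xi^8,$ $W_2=\xi^{10}$ and $W^2=\xi^{36}.$ If $\alpha$ is the Taylor polynomial of
$e^{3\xi}$ of order $33$ in $\xi,$ then $u=\xi^3\alpha(\xi)+\xi^{36}p$ with $p(0)=0.$ The $b_j$ can likewise be
taken to be polynomials in $\xi.$ Then $B=\C[\sin x_1],$ and we may choose $h'=\sin x_1$ and
$\sigma'(\sin x_1)=z.$ With $\eta=x_2-z$ and $\omega=\alpha(\eta)+\eta^{33}S,$ the construction gives
$$h=(\sin x_1,\,x_2,\,p),\qquad\Phi(z,x_2,S)=(\eta^3\omega,\;\eta^4\omega^{4/3},\;\eta^5\omega^{5/3}),$$
where the powers of $\omega$ equal $1$ at the origin. The relation $y_1y_2=u^3$ does not follow from
$P_1(u,y_1)=P_2(u,y_2)=0,$ as the point $(1,e^{2\pi i/3},1)$ shows. It was never imposed, and $\Phi$ satisfies it,
in accordance with Lemma \ref{inj}.

\end{document}
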